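\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{question}{Question}

\begin{document}
\title{Normality of rough Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
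\maketitle

\begin{abstract}
The rough Veronese variety $\RR_{d,k,m}$ collects the $k$-th signature tensors of a class of rough paths of order $m$ in $\R^d$. It is toric, and Colmenarejo, Galuppi and Micha\l{}ek proved that it is projectively normal when $\lcm(1,\dots,m)$ divides $k$.

We decide normality and projective normality for all pairs $(k,m)$ outside an explicit finite set. The converse of their theorem holds exactly when $m\ge22$. For $m\ge 15$ and $k\ge18$, both properties are equivalent to $\lcm(12,\dots,m)\mid k$. The proof reduces the question to a packing problem in finite cyclic groups.
\end{abstract}

\section{Introduction}

The $k$-th \emph{signature} of a piecewise smooth path $X\colon[0,1]\to\R^d$ is the tensor whose entries are the iterated integrals
\[\int_{0\le t_1\le\dots\le t_k\le1}\dot X_{i_1}(t_1)\cdots\dot X_{i_k}(t_k)\,dt_1\cdots dt_k .\]
Am\'endola, Friz and Sturmfels \cite{AFS} introduced the projective varieties swept out by these tensors when the path moves in a given class. Smooth paths give the \emph{universal variety} $\U_{d,k}$. The rough paths $t\mapsto\exp(tL)$, where $L$ is a Lie polynomial of degree at most $m$, give the \emph{rough Veronese variety} $\RR_{d,k,m}$. We always assume $d\ge2$ and $k\ge m$. This is harmless, because $\RR_{d,k,m}=\U_{d,k}$ for $m\ge k$.

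Galuppi \cite{Ga} showed that $\RR_{d,k,m}$ is parametrized by all monomials of weighted degree $k$ in variables of weights $1,\dots,m$. Such a variety is described by a fan only if it is normal, so one wants to know when this happens. In \cite[Section 2.3]{CGM}, Colmenarejo, Galuppi and Micha\l{}ek proved that $\RR_{d,k,m}$ is projectively normal if $\lcm(1,\dots,m)\mid k$. They also found by computer that $\RR_{d,18,9}$ is not normal.

Two other lines of work bear on the problem. Muller and Paemurru \cite{MP} give criteria for projective normality with arbitrary weights, in degrees divisible by all the weights. In the other degrees, the question is tied to the integer round-up property of the cutting stock problem with capacity $k$, studied in \cite{Ma,KRSK,RK}. By an exhaustive computation, Ripatti and Kartak \cite{RK} showed that this property always holds for $k\le15$. They also gave counterexamples with $k=16$, the smallest one known before having $k=18$.

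Our main result, Theorem \ref{thm:main}, is a necessary and sufficient condition that applies to all but finitely many pairs $(k,m)$. In its range, normality and projective normality are equivalent.
\begin{itemize}
\item If $m\ge15$ and $k\ne15,17$, then $\RR_{d,k,m}$ is normal if and only if $\lcm(12,\dots,m)\mid k$.
\item If $m\le14$ and $k\ge(m^3-m)/2$, then normality is equivalent to explicit congruences on $k$. For $m\le9$ there is no condition at all.
\item The divisibility condition of \cite{CGM} is necessary for normality if $m\ge22$, and for no $m$ between $2$ and $21$ (Corollary \ref{cor:converse}).
\item The universal variety $\U_{d,k}$ is not normal for $k=16$ and $k\ge18$ (Corollary \ref{cor:universal}).
\end{itemize}
We do not settle the finitely many remaining pairs. They are listed at the end of Section \ref{sec:rough}.

The method is to reduce all weights modulo one of them. This is Gomory's group relaxation \cite{Go}. For large $k$ we show that the reduction loses nothing. The main work is then to find which cyclic groups obstruct normality. The proof of Theorem \ref{thm:main} uses no machine computation.

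\section{The rough Veronese variety}\label{sec:rough}

\subsection{Preliminaries}

We rely on the following description, from \cite[Proposition 19]{Ga}.

\begin{theorem}[Galuppi]\label{thm:toric}
Take one variable for each Lyndon word of length at most $m$ on $d$ letters, with weight equal to the length of the word. After a linear change of coordinates, $\RR_{d,k,m}$ is the projective toric variety parametrized by all monomials of weighted degree $k$.
\end{theorem}

Since $d\ge2$, each of the weights $1,\dots,m$ occurs.

\begin{notation}
We identify a multiset $x$ with its vector of multiplicities $(x_g)$. Thus $x+y$ is the disjoint union, and $y\le x$ means that $x$ contains $y$. The \emph{size} of $x$ is $|x|=\sum x_g$. A \emph{subsum} of $x$ is the sum of the elements of a possibly empty $y\le x$. We write $\PP(k,m)$ for the set of partitions of $k$ into parts at most $m$.
\end{notation}

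\begin{definition}
A \emph{gap} of $\PP(k,m)$ is a multiset of integers with sum $sk$, for some $s\in\N$, which is a nonnegative real combination of elements of $\PP(k,m)$ but not a sum of $s$ of them.
\end{definition}

\begin{lemma}\label{lem:gap}
If $\PP(k,m)$ has no gap, then $\RR_{d,k,m}$ is projectively normal. If there are $X$ and $v\in\PP(k,m)$ such that $X+Nv$ is a gap for every integer $N\ge0$, then $\RR_{d,k,m}$ is not normal.
\end{lemma}
\begin{proof}
Let $B$ be the set of exponents of the monomials in Theorem \ref{thm:toric}. An exponent vector lies in $\N B$ if and only if its multiset of weights is a sum of elements of $\PP(k,m)$. Hence $\N B$ is saturated if there is no gap.

For the second claim, choose a variable $z_i$ of each weight $i$, so that $\PP(k,m)\subset B$. The monomials $z_iz_1^{k-i}$ show that $X-sv$ lies in the group generated by $B-v$. A positive multiple of $X-sv$ lies in $\N(B-v)$. The vector $X-sv$ itself does not, for otherwise $X+Nv\in\N B$ for large $N$. So the affine chart $\Spec\C[\N(B-v)]$ is not normal.
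\end{proof}

\subsection{Packings in cyclic groups}

Fix $j\ge2$ and a nonzero $r\in\Z/j$. Multisets in $\Z/j$ consist of nonzero elements, and zeros are discarded whenever they arise. We write $\sigma(x)$ for the sum of the elements of $x$.

\begin{definition}
A \emph{block} is a multiset $p$ with $\sigma(p)=r$. A \emph{packing} of $x$ is an inequality $\sum\lambda_pp\le x$, where the $p$ are finitely many blocks and the $\lambda_p$ are positive reals. Its \emph{value} is $\sum\lambda_p$, and $\nu(x)$ is the largest value of a packing of $x$.

A \emph{hole} for $(j,r)$ is a pair $(x,s)$, with $s$ a positive integer, such that $\sigma(x)=sr$ and $\nu(x)\ge s$, but $x$ is not a sum of $s$ blocks.
\end{definition}

The convex hull of the blocks is Gomory's master corner polyhedron. If $(x,s)$ is a hole, then $x$ does not contain $s-1$ disjoint blocks, because the rest of $x$ would be one more block. In particular $s\ge2$. Multiplication by a unit $u$ turns holes for $(j,r)$ into holes for $(j,ur)$, so their existence depends only on $j$ and $\gcd(j,r)$.

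The next lemma is a packing version of the complementarity relations in \cite{Go}.

\begin{lemma}\label{lem:pairs}
Let $u$ be a block of size at most two. Adding $u$ to a multiset $x$ raises by exactly one both $\nu(x)$ and the largest number of disjoint blocks in $x$. Hence, for $s\ge1$, the pair $(x,s)$ is a hole if and only if $(x+u,s+1)$ is.
\end{lemma}
\begin{proof}
Take a family of disjoint blocks in $x+u$. If $u$ meets at most one of them, discard that one. If $u$ meets two of them, what remains of these two is a single block. This proves the claim on disjoint blocks. Applying it $N$ times to $Nx$, dividing by $N$ and letting $N$ grow, we get the claim on $\nu$.
\end{proof}

\begin{definition}
The pair $(j,r)$ is \emph{tame} if $j\le9$, or $j=11$, or
\[(j,\gcd(j,r))\in\{(10,1),(10,5),(12,1),(14,7)\}.\]
We say that $j$ \emph{obstructs} $k$ if $j\nmid k$ and $(j,k\bmod j)$ is not tame.
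\end{definition}

\begin{theorem}\label{thm:tame}
A tame pair has no holes.
\end{theorem}

This is the hardest step, and Appendix \ref{app} is devoted to it. In the other direction we need a supply of holes.

\begin{lemma}\label{lem:holes}
In each of the following cases, half the sum of the $2s$ listed blocks is a multiset $x$ such that $(x,s)$ is a hole.
\begin{enumerate}
\item The rows of the table, with $s=2$.
\[\begin{array}{|c|c|l|l|l|}\hline
j&r&\text{blocks}&x&\text{test}\\\hline
10&2&\{1,1\},\{6,6\},\{4,4,4\},\{4,9,9\}&\{1,4,4,6,9\}&2,12\\
12&2&\{1,1\},\{7,7\},\{4,5,5\},\{4,11,11\}&\{1,4,5,7,11\}&2,14\\
12&3&\{1,1,1\},\{5,5,5\},\{1,7,7\},\{5,11,11\}&\{1,1,5,5,7,11\}&3,15\\
12&4&\{2,2\},\{8,8\},\{3,3,10\},\{9,9,10\}&\{2,3,8,9,10\}&4,16\\
12&6&\{3,3\},\{9,9\},\{1,1,4\},\{4,7,7\}&\{1,3,4,7,9\}&6\\
13&5&\{9,9\},\{6,6,6\},\{4,7,7\},\{4,4,4,6\}&\{4,4,6,6,7,9\}&5,18\\
14&2&\{1,1\},\{8,8\},\{3,3,10\},\{10,10,10\}&\{1,3,8,10,10\}&2,16\\
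14&13&\{2,2,9\},\{9,9,9\},\{3,5,5\},\{3,12,12\}&\{2,3,5,9,9,12\}&13\\
15&6&\{3,3\},\{2,2,2\},\{5,8,8\},\{2,5,7,7\}&\{2,2,3,5,7,8\}&6\\
16&4&\{2,2\},\{10,10\},\{6,7,7\},\{6,15,15\}&\{2,6,7,10,15\}&4,20\\
16&8&\{4,4\},\{12,12\},\{1,1,6\},\{6,9,9\}&\{1,4,6,9,12\}&8\\
18&6&\{3,3\},\{12,12\},\{1,1,4\},\{4,10,10\}&\{1,3,4,10,12\}&6\\\hline
\end{array}\]
\item $j=15$, $3\nmid r$ and $s=2$, with blocks $\{h,h\}$, $\{h-3,h-3,6\}$, $\{r-3,9,9\}$, $\{r-3,6,6,6\}$, where $2h=r$.
\item $j=15$, $r=4$ and $s=3$, with blocks $\{1,3\}$, $\{2,2\}$, $\{1,5,13\}$, $\{3,3,13\}$, $\{3,8,8\}$, $\{5,7,7\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In all cases $\sigma(x)=sr$ and $\nu(x)\ge s$.

In (1), suppose that $x$ is a sum of two blocks. The smaller of their sums, computed in $\Z$, would be listed in the last column. None of the listed numbers is a subsum of $x$.

In (2) we have $x=\{h,h-3,r-3,6,6,9\}$. Reduction modulo $3$ shows that a block in $x$ meets the first three elements in $\{h,h-3\}$ or in $\{r-3\}$. Its other elements would have sum $3$ modulo $15$, which is not a subsum of $\{6,6,9\}$.

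In (3) we have $x=\{1,2,3,3,5,7,8,13\}$, with integer sum $42<3\cdot19$. If $x$ were a sum of three blocks, one of them would have integer sum $4$, so it would be $\{1,3\}$. But neither $4$ nor $19$ is a subsum of $\{2,3,5,7,8,13\}$.
\end{proof}

The row with $j=13$ is the reduction modulo $13$ of a known cutting stock counterexample of capacity $18$; compare \cite[Table 1]{KRSK}.

\subsection{From cyclic groups to partitions}

We first show that, for large $k$, holes are the only source of gaps.

\begin{proposition}\label{pro:fill}
Let $k\ge(m^3-m)/2$. If $(j,k\bmod j)$ has no holes for every $j\le m$ with $j\nmid k$, then $\PP(k,m)$ has no gap.
\end{proposition}
\begin{proof}
Let $X$ be a multiset with sum $sk$ which is a nonnegative combination of elements of $\PP(k,m)$. We must distribute $X$ among $s$ bins of capacity $k$. Since $sk\ge s(m-1)(1+\dots+m)$, some $j$ has multiplicity $X_j\ge s(m-1)$. Set the copies of $j$ aside.

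If $j\mid k$, start with empty bins. Otherwise, the reduction $x$ of $X$ modulo $j$ satisfies $\sigma(x)=sk$ and $\nu(x)\ge s$, so it contains $s$ disjoint blocks. Take them minimal under inclusion. The partial sums of a minimal block are distinct and nonzero, so it has at most $j-1$ elements. The corresponding elements of $X$ have sum at most $(m-1)m\le k$, and we put one such block in each bin. In both cases the free space of each bin is now a multiple of $j$.

The elements neither placed nor set aside have sum divisible by $j$. Split them into groups of at most $j$ elements, each with sum divisible by $j$, and place the groups one at a time. Suppose that a group with sum $w\le jm$ fits nowhere. Then each bin has free space at most $w-j\le j(m-1)$. This is impossible, because the total free space is at least $w+jX_j>sj(m-1)$. So all groups can be placed, and the copies of $j$ fill the remaining space exactly.
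\end{proof}

For the converse, define the \emph{weight} of a multiset in $\Z/j$ to be the sum of its representatives in $\{1,\dots,j-1\}$. A hole $(x,s)$ for $(j,k\bmod j)$ \emph{fits} $k$ if $x=\sum\lambda_pp$ for a packing of value $s$ whose blocks have weight less than $k+j$.

\begin{proposition}\label{pro:lift}
If $j\le m$ and a hole for $(j,k\bmod j)$ fits $k$, then $\PP(k,m)$ has a gap and $\RR_{d,k,m}$ is not normal.
\end{proposition}
\begin{proof}
The weight of each $p$ is congruent to $k$, hence at most $k$. Complete $p$ to $\tilde p\in\PP(k,m)$ with copies of $j$, and let $X=\sum\lambda_p\tilde p$. The coordinate $X_j$ is an integer, because the weight of $x$ is congruent to $sk$. So $X$ is a multiset with sum $sk$, and it reduces to $x$.

Let $v=\{r,j,\dots,j\}\in\PP(k,m)$, where $r$ is the remainder of $k$ modulo $j$. If $X+Nv$ were a sum of $s+N$ partitions, then $x+N\{r\}$ would be a sum of $s+N$ blocks, contrary to Lemma \ref{lem:pairs}. Now apply Lemma \ref{lem:gap}.
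\end{proof}

\subsection{Normality of the rough Veronese variety}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $k\ge m$. Assume that $k\ge(m^3-m)/2$, or that $m\ge15$ and $k\notin\{15,17\}$. The following are equivalent.
\begin{enumerate}
\item $\RR_{d,k,m}$ is projectively normal.
\item $\RR_{d,k,m}$ is normal.
\item The integer $k$ satisfies the condition in the table.
\end{enumerate}
\[\begin{array}{|c|l|}\hline
m\le9&\text{no condition}\\\hline
m=10,11&k\text{ is odd, or }10\mid k\\\hline
m=12&\gcd(k,6)=1\text{ or }60\mid k\\\hline
m=13&(\gcd(k,6)=1\text{ or }60\mid k)\text{ and }13\mid k\\\hline
m=14&(\gcd(k,6)=1\text{ or }60\mid k)\text{ and }91\mid k\\\hline
m\ge15&\lcm(12,13,\dots,m)\mid k\\\hline
\end{array}\]
\end{theorem}
\begin{proof}
Condition (3) says that no $j\le m$ obstructs $k$. For $m\le14$ this is read off from the definition. For $m\ge15$, the absence of obstructions gives $j\mid k$ for $j=13$ and $15\le j\le m$. Then $3\mid k$ forces $12\mid k$, and $2\mid k$ forces $14\mid k$. Conversely, $\lcm(12,\dots,m)$ is divisible by $10$.

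We will use that the least common multiple of four consecutive integers is at least one sixth of their product. For $m\ge15$, this shows that (3) implies $k\ge(m^3-m)/2$. Thus (3) implies (1) in all cases, by Theorem \ref{thm:tame}, Proposition \ref{pro:fill} and Lemma \ref{lem:gap}. Clearly (1) implies (2).

Suppose now that (3) fails. We prove by induction on $k$ that, for some $j\le m$, a hole for $(j,k\bmod j)$ fits $k$. By Proposition \ref{pro:lift}, this completes the proof. We use the holes of Lemma \ref{lem:holes} and their multiples by units.

Let $k\le35$. Since (3) fails we have $m\ge10$, so $k<(m^3-m)/2$ and therefore $m\ge15$.
\begin{itemize}
\item For $k=16$, multiply the row $j=10$ by $3$. The weights are $6,16,6,16$.
\item For $k=18,24$, use the row $j=10$. The weights are at most $27$.
\item For $k=19$ use Lemma \ref{lem:holes}(3), and for $k=21$ use the row $j=15$.
\item For $k=27,30,33$, use the rows $j=12$. The weights are at most $33$.
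\item For $k\ge20$ with $3\nmid k$, use Lemma \ref{lem:holes}(2). The weights are at most $34$.
\end{itemize}

Let $k\ge36$, and let $j$ be the least integer that obstructs $k$. If $j=15$, then $3\nmid k$: otherwise $12\mid k$, hence $10\mid k$, hence $15\mid k$. So Lemma \ref{lem:holes}(2) applies. If $j\ge16$, then $\lcm(12,\dots,j-1)\mid k$ by the first paragraph. Hence for $j\in\{10,12,13,14,16,18\}$ the table of Lemma \ref{lem:holes} covers every possible value of $\gcd(j,k)$. The weights are at most $48$ if $j=13$ and at most $3(j-1)$ otherwise, so they are less than $k+j$.

The values $j=20,21$ cannot occur, because they divide $\lcm(12,\dots,15)$. We are left with $j\in\{17,19,22\}$ and $j\ge23$. Put $\rho=j-\gcd(j,k)$. In the first three cases $\rho=16,18,20$. If $j\ge23$, then all of $1,\dots,j-1$ divide $k$. So $j$ is a power of a prime $p$, and $\rho=j-j/p$. In all cases $\rho$ is even and $16\le\rho<j\le k$.

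Since $\rho-1$ obstructs $\rho$, induction and Proposition \ref{pro:lift} give a gap $X$ of $\PP(\rho,\rho)$, say with sum $s\rho$. Then $(X,s)$ is a hole for $(j,\rho)$. Indeed every block has weight at least $\rho$, so $s$ blocks adding up to $X$ would all be partitions of $\rho$. Multiply this hole by a unit that sends $\rho$ to $k$ modulo $j$. The blocks of its packing have at most $\rho$ elements, so their weights are less than $j^2$. Finally, $j^2\le\lcm(j-4,\dots,j-1)\le k$.
\end{proof}

\begin{corollary}\label{cor:converse}
For $m\ge22$, the variety $\RR_{d,k,m}$ is normal if and only if $\lcm(1,\dots,m)\mid k$. For each $m$ with $2\le m\le21$, it is projectively normal for infinitely many $k$ not divisible by $\lcm(1,\dots,m)$.
\end{corollary}
\begin{proof}
For $m\ge22$ we have $\lcm(12,\dots,m)=\lcm(1,\dots,m)$. For $15\le m\le21$, take the powers of $\lcm(12,\dots,m)$, which are prime to $11$. For $2\le m\le14$, take the large powers of $91$.
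\end{proof}

The result of Ripatti and Kartak \cite{RK} is the following: for integer item sizes and an integer capacity $k\le15$, the least number of bins needed is the optimal value of the fractional (Gilmore--Gomory) relaxation, rounded up. A gap with sum $sk$ has fractional value $s$ and does not fit in $s$ bins. So there are no gaps for $k\le15$. Together with Theorem \ref{thm:main} for $m=k$, this gives the next statement.

\begin{corollary}\label{cor:universal}
The universal variety $\U_{d,k}$ is projectively normal for $k\le15$. It is not normal for $k=16$ and for every $k\ge18$.
\end{corollary}

The pairs covered neither by Theorem \ref{thm:main} nor by \cite{RK} are those with $m\le14$ and $16\le k<(m^3-m)/2\le1365$, and those with $k=17$ and $15\le m\le17$. The table does not extend to all of them, as the example $\RR_{d,18,9}$ of \cite{CGM} shows.

\begin{question}
Which of these finitely many pairs give a normal variety? In particular, is $\U_{d,17}$ normal?
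\end{question}

\appendix
\section{Proof of Theorem \ref{thm:tame}}\label{app}

Suppose that a tame pair $(j,r)$ has a hole, and take $j$ as small as possible. We choose a minimal hole $(x,s)$, exclude $s=2$, bound the size of $x$, and then treat the few cases that survive.

\subsection{Minimal holes}

A \emph{half} is an element $h$ with $2h=r$. Let $c$ be the number of halves. The elements other than $0$, $r$ and the halves form $n$ \emph{complementary pairs} $\{g,r-g\}$. For $j\le10$ we have $n+c\le4$, and $c\le1$ unless $j\le8$. For $j=11,12,14$ we have $(n,c)=(4,1),(5,0),(6,0)$ respectively. A \emph{triple} is a block of size three that does not contain $r$. For $j=12,14$ there is no triple of the form $\{g,g,g\}$.

Call a multiset \emph{reduced} if it contains no block of size at most two. By Lemma \ref{lem:pairs}, there is a hole $(x,s)$ with $x$ reduced. Every block in a packing of $x$ has size at least three, except for the blocks $\{h,h\}$, whose coefficients are at most $1/2$. Hence
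\begin{equation}\label{eq:size}
|x|\ge3\nu(x)-c/2 .
\end{equation}
Among the reduced holes we fix one whose \emph{height} $H=|x|-2s$ is least. Its support $S$ satisfies $|S|\le n+c$. If $c\le1$, then \eqref{eq:size} gives $|x|\ge3s$, that is $H\ge s$. We also record the following fact.
\begin{itemize}
\item[$(*)$] For $j=12,14$, a triple that occurs in a packing of $x$ but is not contained in $x$ has the form $\{g,g,r-2g\}$ with $x_g=1$. Its coefficient is at most $1/2$.
\end{itemize}

Twice we will pass from a point $\sum\lambda_iu_i$ to the opposite point $\sum(1-\lambda_i)u_i$ of the same parallelepiped. This device is classical in degree bounds for Hilbert bases \cite{EW,Se}. We combine it with a pivoting step. Let $v=\sum_{i=1}^t\lambda_iu_i$, with $\lambda_i>0$ and with linearly independent lattice vectors $u_i$. The \emph{complexity} of this expression is the pair $(t,D)$, ordered lexicographically, where $D$ is the index of $\sum\Z u_i$ in its saturation.

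\begin{lemma}\label{lem:pivot}
Let $w=\sum\omega_iu_i$ be a lattice vector with all $\omega_i<1$ and some $\omega_i>0$. Then $v$ has an expression of smaller complexity in terms of $w$ and some of the $u_i$. If $\sum\omega_i\le1$, the sum of the coefficients does not decrease.
\end{lemma}
\begin{proof}
Let $\tau=\lambda_l/\omega_l$ be the least of the ratios $\lambda_i/\omega_i$ with $\omega_i>0$, and write $v=\tau w+\sum(\lambda_i-\tau\omega_i)u_i$. Either the number of terms drops, or $D$ is multiplied by $\omega_l$.
\end{proof}

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item In a packing of $x$ of value at least $s$, all coefficients are less than one.
\item Let $x=\sum_{i=1}^t\lambda_ip_i$ have least complexity among the optimal packings that use all of $x$ and have independent blocks. Then $t\ge s+2$. If $t=s+2$, every $p_i$ has a repeated element.
\item $|S|\ge s+2$.
\end{enumerate}
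\end{lemma}
\begin{proof}
If $\lambda_p\ge1$, then $(x-p,s-1)$ is a reduced hole of smaller height. This proves (1), and it shows that $t>s$ in (2).

The multiset $z=\sum p_i-x=\sum(1-\lambda_i)p_i$ has support $S$ and sum $(t-s)r$, and $\sum(1-\lambda_i)\le t-s$. If $t=s+1$, then $z$ is a block. If $t=s+2$ and $p_l$ has no repeated element, then $z-p_l$ is a block. In either case Lemma \ref{lem:pivot}, applied to this block, contradicts minimality. This proves (2).

In a basic optimal solution of the linear program for $\nu(x)$, the blocks are independent. Their number, plus the number of elements of $S$ not fully used, is at most $|S|$. If $|S|\le s+1$, then by (1) there are exactly $s+1$ blocks and they use all of $x$. This contradicts (2).
\end{proof}

\subsection{Multisets that contain no block}

We use Kneser's theorem \cite[Chapter 4]{Na} in the following form. If a sum $A_1+\dots+A_l$ of nonempty subsets of a finite abelian group has trivial stabilizer, then
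\[|A_1+\dots+A_l|-1\ge\sum(|A_i|-1).\]

The \emph{class} of $g$ is $\{g,-g\}$. Call a multiset \emph{smooth} if, after multiplication by a unit, its elements have integer representatives whose subsums fill an interval. A similar notion appears in the theory of zero-sum free sequences \cite{SC}. Changing signs only translates the set of subsums. If the subsums fill an interval of $l$ integers, they still fill an interval after we add an element of absolute value at most $l$.

\begin{lemma}\label{lem:smooth}
If $y$ is smooth and contains no block, then $\nu(y)<2$.
\end{lemma}
\begin{proof}
Multiply $y$ and $r$ by the unit, and take $0<r<j$. Let $[-a_-,a_+]$ be the interval of subsums. Then $a_+<r$ and $a_-<j-r$. Following Gomory, assign $g/r$ to each positive representative $g$, and $|g|/(j-r)$ to each negative one. A block has integer sum at least $r$ or at most $r-j$, so it receives at least $1$. Hence $\nu(y)\le a_+/r+a_-/(j-r)<2$.
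\end{proof}

\begin{lemma}\label{lem:14}
Let $(j,r)=(14,7)$. Suppose that $y$ contains no block, has an odd element, and satisfies $\sigma(y)=0$ and $|y|\ge7$. Then either $y$ is smooth, or it has at most three distinct elements and one of them occurs at least four times.
\end{lemma}
\begin{proof}
Use representatives in $[-6,6]$. The number of odd elements is even. Let $O$ be the set of their odd subsums in $\Z/14$, and let $F$ be the set of subsums of the $e$ even elements. Since $F$ misses $7-O$, we have $|O|+|F|\le7$. By Kneser's theorem $|F|\ge e+1$, and $|F|\ge e+2$ if two even classes occur.

Suppose that there are two odd elements. Then $e=5$ and $|O|=1$, and only one even class occurs. We may assume that $y$ consists of $\{a,a\}$, of $i$ copies of $2$ and of $5-i$ copies of $-2$. If $i\notin\{2,3\}$, we are in the second alternative. Otherwise, the subsums $a+2i-10,\dots,a+2i$ avoid $7$ only if $a=5-2i=\pm1$, and then $y$ is smooth.

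Suppose that there are at least four odd elements. We may assume that $\pm1$ is a most frequent odd class. The subsums of the odd elements fill an interval of at least seven integers, so that $y$ is smooth, unless their absolute values are
\[(1,1,5,5),\quad(1,1,1,5,5,5),\quad(1,1,1,5)\quad\text{or}\quad(1,1,1,1).\]
In the first two cases, multiplication by $3$ shows that $y$ is smooth. In the third case $|O|=4$ and $|F|\ge4$, which is impossible.

In the last case $y$ is smooth unless all its $e\ge3$ even elements are $\pm6$. Then its set of subsums is $\{0,\dots,4\}+\{0,6,\dots,6e\}-y_{-1}-6y_{-6}$. Before the translation, this set misses only $11$ if $e=3$, and nothing if $e>3$. So $e=3$ and $y_{-1}+6y_{-6}\equiv4\pmod{14}$. This forces $y=\pm\{1,1,1,1,-6,-6,-6\}$.
\end{proof}

\begin{proposition}\label{pro:two}
We have $s\ge3$.
\end{proposition}
\begin{proof}
Suppose that $s=2$. The set $\Sigma$ of subsums of $x$ contains $0$ and misses $r$. Its stabilizer $K$ is trivial, since otherwise the image of $x$ would give a hole in $(\Z/j)/K$, a cyclic group of order at most $7$. In particular, a class of elements of order $o$ occurs at most $o-2$ times in $x$, and no element of $x$ has order two.

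Two elements from different classes have four distinct subsums. Three elements $a,a',a''$ from different classes have at least seven. Indeed, a coincidence comes from a relation $a\pm a'\pm a''=0$, each relation gives one coincidence, and two relations would give an element of order two. Let $b$ be the largest number of elements of $x$ in one class. Then $x$ contains $\min(\lfloor|x|/2\rfloor,|x|-b)$ disjoint pairs of elements from different classes. As $|\Sigma|\le j-1$, Kneser's theorem gives
\begin{equation}\label{eq:kneser}
j\ge|x|+2+\min(\lfloor|x|/2\rfloor,\,|x|-b).
\end{equation}
If $x$ contains three elements from different classes, and its remaining elements are not all in one class, the same theorem gives
\begin{equation}\label{eq:kneser3}
j\ge|x|+6 .
\end{equation}

By Lemma \ref{lem:support} we have $|S|\ge4$, so $|x|-b\ge2$. By \eqref{eq:size} we have $|x|\ge5$, so $j\ge9$ by \eqref{eq:kneser}. Then $c\le1$, and the same two inequalities give $|x|\ge6$ and $j\ge10$. By Lemma \ref{lem:smooth}, $x$ is not smooth. For $j\le12$ all elements of $x$ have representatives in $[-5,5]$, so a class of units occurs at most three times.

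Let $j\in\{10,11\}$. Then $b\le3$, and \eqref{eq:kneser} forces $j=11$ and $|x|=6$. If at least three classes occur, take one element from each of the three most frequent ones; this contradicts \eqref{eq:kneser3}. So two classes occur, three times each. Up to a unit they are $\pm1,\pm2$ or $\pm1,\pm3$, and $x$ is smooth, a contradiction.

Let $j=12$ and $|x|\ge7$. The class $\pm2$ occurs at most four times, and every other class at most three times. As before, \eqref{eq:kneser3} shows that only two classes occur. So $\pm2$ occurs four times and a class of units occurs three times. Again $x$ is smooth. The case $j=14$, $|x|\ge7$ is excluded by Lemma \ref{lem:14}.

Finally, let $j\in\{12,14\}$ and $|x|=6$. A packing of value $2$ consists of triples and uses all of $x$. By $(*)$, an element $a$ with $x_a\ge2$ could occur in it only as $r-2g$, for at most two values of $g$, with total coefficient at most $1$. So $|S|=6$. Therefore $j=14$, and $x$ has one element from each complementary pair. Let $Y$ be the set of its even elements. The equation $\sigma(x)=0$ says that $|Y|$ is even and $\sigma(Y)=0$, whence $Y=-Y$. Up to a unit, $x$ is
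\[\{\pm1,\pm3,\pm5\},\quad\{\pm1,\pm2,\pm4\},\quad\{\pm1,\pm2,\pm3\}\quad\text{or}\quad\{\pm2,\pm4,\pm6\}.\]
The first two contain a block, the third is smooth, and the last has $\nu=0$.
\end{proof}

From now on $n+c\ge|S|\ge5$. So $j\in\{11,12,14\}$ and $H\ge s\ge3$.

\subsection{A bound on the height}

\begin{proposition}\label{pro:height}
We have $H\le n-1$. If $j\in\{12,14\}$, then moreover:
\begin{enumerate}
\item $H\le n-2$, and equality implies $\nu(x)>s$;
\item if $H=s$, then $x$ is a combination, with coefficients in $(0,1)$, of at least $H+3$ linearly independent triples.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: inverting the short blocks.} Let $\Lambda$ be the lattice of pairs $(y,e)$, where $y$ is an integer vector indexed by the nonzero residues, $e\in\Z$ and $\sigma(y)=er$. We identify a block $p$ with $(p,1)$. Let $U$ be the subgroup generated by the blocks of size at most two. Let $M$ be the monoid generated by $U$, by all blocks, and by the pairs $(y,0)\in\Lambda$ with $y\ge0$.

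Consider $(y,e)\in\Lambda$ with $y\ge0$. If $e\le1$, then $(y,e)\in M$; for negative $e$, add $-e$ copies of the block $\{r\}$ to see this. If $e\ge1$, Lemma \ref{lem:pairs} shows that $(y,e)\in M$ exactly when $y$ is a sum of $e$ blocks, and that $(y,e)\in\R_{\ge0}M$ exactly when $\nu(y)\ge e$.

Define the height of $(y,e)$ as $\sum_gy_g+y_r-2e$. It vanishes on $U$. Every coset of $U$ has a representative $(y,e)$ with $y$ a reduced multiset. By the choice of $H$, it follows that
\begin{equation}\label{eq:min}
\text{every point of $\Lambda\cap\R_{\ge0}M$ of height less than $H$ lies in $M$.}
\end{equation}
Let $V=\R\Lambda/\R U$, with the image of $\Lambda$ as its lattice. It has dimension $n+1$. Let $C\subset V$ be the image of $\R_{\ge0}M$.

\emph{Step 2: the triples generate $C$.} This is a variant of Gomory's subadditivity theorem. A linear form on $V$ can be written as $\sum\pi(g)y_g-e\pi(r)$, where $\pi(g)+\pi(r-g)=\pi(r)$ for $g\ne0,r$. Suppose that it is nonnegative on triples. Then $\pi(a)+\pi(b)\ge\pi(a+b)$ whenever $a,b\notin\{0,r\}$ and $a+b\ne0$.

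Let $g$ minimize $\pi$ outside $\{0,r\}$. If a half attains the minimum, then $\pi$ is constant there, so we may assume $2g\ne r$. If $2g\ne0$, then $2\pi(g)\ge\pi(2g)\ge\pi(g)$. If $2g=0$, choose $a$ with $a,a+g\notin\{0,r\}$, and add the inequalities for $(a,g)$ and $(a+g,g)$. In both cases $\pi(g)\ge0$, so $\pi\ge0$. By induction on partial sums, the form is nonnegative on minimal blocks, and hence on $M$.

\emph{Step 3: a minimal expression.} Let $v\in C$ be the image of $(x,s)$. Triples have height one. So we can write $v=\sum_{i=1}^t\lambda_iu_i$, where the $u_i$ are independent lattice points of $C$ of height one. Choose such an expression of least complexity. By \eqref{eq:min}, $v$ is not a sum of two lattice points of $C$ of positive height. Thus $\mu_i:=1-\lambda_i$ lies in $(0,1)$.

The lattice point $z=\sum\mu_iu_i$ has height $t-H>0$. By Lemma \ref{lem:pivot} this height is not one. Hence $H+2\le t\le n+1$, which is the first claim.

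\emph{Step 4: if $j\in\{12,14\}$, then $t\ge H+3$.} If $(y,e)\in M$ with $y$ reduced and $e\ge1$, then $|y|\ge3e$. Together with \eqref{eq:min}, this shows that each $u_i$ is represented by a triple, which we also call $u_i$. Suppose that $z$ has height $\sum\mu_i=2$. For the same reasons, $z$ is represented by $(y,e)$ with $y$ reduced, $|y|=2e+2$ and $e\in\{0,1,2\}$.

Suppose that the multisets $u_l$ and $y$ have $a$ elements in common. Adding $3-a$ complementary pairs, we represent $z-u_l$ by a pair $(y',e+2-a)$ with $y'\ge0$. If $a>e$, this pair lies in $M$. Then $z-u_l$ is a lattice point of $C$ of height one, and Lemma \ref{lem:pivot} lowers the complexity. So each $u_l$ has at most $e$ elements in common with $y$.

The linear forms $y_g-y_{r-g}$ are defined on $V$. Evaluating them at $z$, we get
\begin{equation}\label{eq:coord}
y_g=\sum_i\mu_i\big((u_i)_g-(u_i)_{r-g}\big)\le\sum_i\mu_i(u_i)_g\qquad\text{for }g\in\supp y .
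\end{equation}
If $e=0$, the right side vanishes, a contradiction.

If $e=1$, each $u_i$ meets $\supp y$ in at most one element, with multiplicity at most two. Summing \eqref{eq:coord} over $g$ gives $4\le2\sum\mu_i=4$. So every $u_i$ equals $\{g,g,r-2g\}$ for some $g\in\supp y$. Then $t\le4$, whereas $t=H+2\ge5$.

If $e=2$, summing gives $6\le3\sum\mu_i=6$. So every $u_i$ is supported on $\supp y$, and $y=\sum\mu_iu_i$. Since $u_i\not\le y$, the triple $u_i$ contains twice an element $g$ with $y_g=1$. Therefore $\mu_i\le1/2\le\lambda_i$ for all $i$. Then $v=z+(v-z)$ is a sum of two lattice points of $C$ of positive height, a contradiction.

\emph{Step 5: conclusion.} For $j\in\{12,14\}$ we now have $H+3\le t\le n+1$. If $H=n-2$, then $t=\dim V$, so $v$ is interior to $C$ and $\nu(x)>s$. This proves (1).

For (2), extend $S$ to a set $T$ with one element from each complementary pair. The form $\sum_{g\in T}(y_g-y_{r-g})$ is at most $3$ on a triple, with equality only for triples supported on $T$. On $v$ it equals $|x|=3H$. So all $u_i$ are supported on $T$, and $x=\sum\lambda_iu_i$. A linear relation among these multisets has coefficient sum zero, so it also holds in $V$. Hence they are independent.
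\end{proof}

If $j=12$, Proposition \ref{pro:height} gives $H=s=3$, and then six independent triples supported on at most five elements. This excludes $j=12$.

\subsection{The group of order eleven}

We may take $r=10$. By Lemma \ref{lem:support} and Proposition \ref{pro:height}, we have $s=H=3$, $|x|=9$ and $|S|=5$. So $S$ consists of the half $5$ and of one element from each of $\{1,9\}$, $\{2,8\}$, $\{3,7\}$, $\{4,6\}$. It suffices to find two disjoint blocks in $x$.

An optimal packing uses all of $x$, because every nonzero $g$ lies in a block $\{g,\dots,g\}$. Take one as in Lemma \ref{lem:support}(2). It has five blocks, each with a repeated element. Let $\theta$ be the coefficient of $\{5,5\}$, and let $w$ be the total coefficient of the triples without $5$. The triples with $5$ have total coefficient at most $1-2\theta$. Hence
\[9=\sum\lambda_p|p|\ge4\cdot3-2\theta-(1-2\theta)-w,\]
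that is $w\ge2$. So the packing uses at least three of the triples
\[\{1,1,8\},\ \{7,7,7\},\ \{2,2,6\},\ \{6,6,9\},\ \{9,9,3\},\ \{3,3,4\},\ \{4,4,2\}.\]
Since $S$ contains no complementary pair, it uses exactly three, and there are two possibilities.

In the first, they are $\{a,a,b\}$, $\{b,b,f\}$, $\{f,f,g\}$, where $(a,b,f,g)$ is $(2,6,9,3)$ or $(9,3,4,2)$. Call their coefficients $\alpha,\beta,\gamma$. Each is less than one, and their sum is at least two. If $\alpha,\gamma>1/2$, then $x$ contains the sum of the first and third triples. If $\alpha\le1/2$, then $\beta,\gamma>1/2$ and $x_f\ge\beta+2\gamma>2$, so $x$ contains the sum of the last two. If $\gamma\le1/2$, it contains the sum of the first two in the same way.

In the second, they are $\{2,2,6\}$, $\{6,6,9\}$, $\{7,7,7\}$. If the first has coefficient greater than $1/2$, then $x\ge\{5,7,9\}+\{2,2,6\}$. Otherwise the other two coefficients exceed $1/2$, and $x\ge\{5,7,9\}+\{2,6,6,7\}$. This excludes $j=11$.

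\subsection{The group of order fourteen}

Here $r=7$ and $|S|\le6$. By Proposition \ref{pro:height}, we have $s=3$ and $H\in\{3,4\}$. Again, two disjoint blocks in $x$ give a contradiction.

\begin{lemma}
$H\ne3$.
\end{lemma}
\begin{proof}
Otherwise $|x|=9$, $|S|=6$, and $x$ is a combination of six distinct triples with coefficients in $(0,1)$. Let $Y$ be the set of even elements of $S$. The triples supported on $S$ are of two kinds. Those of the first kind are $\{a,b,7-a-b\}$, with $a,b\in Y$ and $a+b\notin Y\cup\{0\}$. Those of the second kind are the triples among
\[\pm\{1,1,5\},\quad\pm\{1,3,3\},\quad\pm\{5,5,-3\},\quad\pm\{5,3,-1\}\]
that avoid $7-Y$.

Each odd residue other than $7$ lies in three triples with two even elements. If $S$ has exactly two odd elements, each of them lies in two triples of the first kind, and there is at most one triple of the second kind. So $|Y|\ge4$ gives fewer than six triples. For $|Y|\le3$, the number of triples supported on $S$ is as follows, where $Y$ is taken up to units.
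\[\begin{array}{|c|l|}\hline
\text{triples}&Y\\\hline
8&\emptyset\\
6&\{2\},\ \{2,6\},\ \{2,4,6\}\\
5&\{2,4\},\ \{2,6,-2\}\\
4&\{2,-2\},\ \{2,6,-6\},\ \{2,4,-6\}\\\hline
\end{array}\]

If $Y=\emptyset$, then $x$ contains the two disjoint blocks $\pm\{5,3,-1\}$. If $Y=\{2\}$, then $2$ occurs only in $\{2,2,3\}$, so $x_2=1$. Thus $x$ has eight odd elements, although $\sigma(x)=7$. If $Y=\{2,4,6\}$, then $2$ occurs only in $\{2,6,-1\}$, so $x_2$ is not an integer.

If $Y=\{2,6\}$, the six triples are
\[\{2,6,-1\},\ \{2,2,3\},\ \{6,6,-5\},\ \{-1,-1,-5\},\ \{-3,-3,-1\},\ \{-5,-5,3\}.\]
Since the coefficients are less than one, $x_3=x_{-3}=1$. Since $x-\{2,6,-1\}$ contains no block, $x_2,x_6,x_{-1}\le2$ and $x_{-5}=1$. As $|x|=9$, we get $x_2=x_6=2$. Then $x\ge\{2,2,3\}+\{6,6,-5\}$.
\end{proof}

We are left with $H=4$. Then $|x|=10$, and $\nu(x)>3$ by Proposition \ref{pro:height}.

\begin{lemma}\label{lem:q}
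There is a triple $q\le x$ such that no element occurs more than three times in $x-q$.
\end{lemma}
\begin{proof}
Take an optimal packing. Its blocks of size at least four have total coefficient at most $10-3\nu(x)<1$. So its triples have total coefficient greater than $2$.

Suppose that all $x_g\le3$. Since $|S|\le6$, at most four elements have $x_g=1$. By $(*)$, some triple of the packing is contained in $x$, and we are done.

Suppose that $x_g\ge4$. Since $|S|\ge5$, there is only one such $g$. Let $\varepsilon=x_g-\sum\lambda_pp_g$. We claim that $\varepsilon/2+\sum\lambda_p\lfloor p_g/2\rfloor<1$. Otherwise, by replacing pairs $\{g,g\}$ with $\{2g\}$ inside the blocks, we would get a packing of $x'=x-\{g,g\}+\{2g\}$ of the same value. A decomposition of $x'$ into three blocks would give one of $x$. So $(x',3)$ would be a hole, and after the removal of at most one complementary pair it would be a reduced hole of height $H-1$.

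By the claim, the blocks with $p_g$ odd have total coefficient greater than $x_g-2\ge2$. Among them, the blocks of size at least four contribute less than $1$. The triples not contained in $x$ have the form $\{a,a,g\}$, so they contribute at most $1$ by $(*)$. Hence some triple $q\le x$ has $q_g=1$. It is unique, because two such triples share only $g$ and would give disjoint blocks in $x$. Its coefficient is less than $1$. Thus $x_g-2<3$, so $x_g=4$ and $q$ is as required.
\end{proof}

Let $y=x-q$. It contains no block, $|y|=7$ and $\sigma(y)=0$. Every block has an odd element, so $x$ has more than three odd elements, and $y$ has at least one. By Lemmas \ref{lem:14} and \ref{lem:q}, $y$ is smooth. Multiply by the corresponding unit and use representatives in $[-6,6]$. The positive elements of $y$ form a partition $P$ of some $A\le6$. The absolute values of the negative ones form a partition $Q$ of the same $A$.

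In every block the absolute values add up to at least $7$. Since $\nu(x)>3$, those of $q$ add up to more than $21-2A\ge9$. After a change of sign, we may assume that $q$ has integer sum $7$. It then has exactly one negative element, and we can write
\[q=\{7-\alpha,\ 7-\beta,\ \alpha+\beta-7\},\qquad1\le\alpha\le\beta .\]
The inequality above becomes $\alpha+\beta<A$. As $x$ is reduced, neither $\alpha$ nor $\beta$ is a part of $P$. It is enough to find disjoint submultisets of $y$ with sums $\alpha$ and $\beta$, because they complete $7-\alpha$ and $7-\beta$ to two disjoint blocks.

Together $P$ and $Q$ have seven parts, and neither has a part repeated four times. So one of them is $(2,1,1,1)$, $(3,1,1,1)$ or $(2,2,1,1)$, and the other has three parts. Since $\alpha\le2$, the partition $P$ does not contain both $1$ and $2$. Four cases remain.
\begin{itemize}
\item $P=(3,1,1,1)$. Then $\alpha=\beta=2$, and $Q$ is $(4,1,1)$, $(3,2,1)$ or $(2,2,2)$. Take $1+1$, and either $3+1-1-1$ or $3+1-2$.
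\end{itemize}
In the other three cases $Q$ has four parts, at least two of which equal $1$.
\begin{itemize}
\item $P=(3,1,1)$. Then $\alpha=\beta=2$. Take $1+1$ and $3-1$.
\item $P=(4,1,1)$. Then $\alpha=2$ and $\beta\in\{2,3\}$. Take $1+1$, and either $4-1-1$ or $4-1$.
\item $P=(2,2,2)$. Then $\alpha=1$ and $\beta\in\{1,3,4\}$. Take $2-1$, and one of $2-1$, $2+2-1$, $2+2$.
\end{itemize}
This excludes $j=14$ and proves Theorem \ref{thm:tame}.\qed

\end{document}
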